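\documentclass[leqno, letterpaper, 11pt]{article}

\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cQ}{{\mathcal Q}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open problem}

\begin{document}

\begin{center}\Large
{\bf Limiting densities for competing deterministic growth\\ in two dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two colors, blue and red, start from densities $p$ and $q$ on $\bZ^2$ and spread deterministically into empty sites. Blue spreads horizontally, and red spreads either vertically or in two dimensions. Gravner and Sivakoff found the power relation $q=ap^\gamma$ at which blue loses control of the lattice, and asked whether the final density of blue then converges as $p\to0$. We prove that it does, for all ranges and speeds, and we identify the limit. It is a rational function of $a$ whenever blue spreads both ways and red is not horizontally faster than blue. For nearest neighbor growth at equal speeds, the limit is $1-\pi a^2/(1+a\sqrt\pi)^2$ against vertical red growth and $1/(1+a\sqrt\pi)$ against two-dimensional red growth.
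\end{abstract}

\section{Introduction}\label{sec:intro}

When deterministic growth processes compete for the plane from sparse random seeds, one expects the outcome to have a scaling limit. For sufficiently regular two-dimensional growth, the limit is a Poisson--Voronoi tessellation \cite{GG}. The geometry of deterministic first-passage competition is studied in \cite{Bla}, and its random counterpart goes back to \cite{HP}. One-dimensional growth in two orthogonal directions, from comparable densities, corresponds to the rectangular Gilbert tessellation. There the segment lengths are known to have exponential tails \cite{ET}, and exact results are available for a simplified variant \cite{BCM}. Gravner and Sivakoff \cite{GS} considered densities of different orders, as well as competitors of different dimensions. They determined the order of magnitude of the critical density and asked whether a limit exists in the critical window. Here we answer that question.

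In the model of \cite{GS}, the sites of $\bZ^2$ start out independently blue with probability $p$, red with probability $q$, and empty otherwise. We call the initially colored sites \textbf{seeds}. The dynamics is specified by finite neighborhoods $\cB\subset\bZ\times\{0\}$ and $\cR\subset\bZ^2$ and a number $r>0$. An empty site $z$ turns blue at a positive integer time if $z+\cB$ contains a blue site, and turns red at a positive multiple of $r$ if $z+\cR$ contains a red site. If both rules apply at once, a fair coin chooses the color. Colors are permanent, so it makes no difference whether a neighborhood contains the origin.

Below, $\tau\ge1$ is the range of blue and $\rho\ge1$ is the vertical range of red. Our formulas involve the constants
\begin{equation}\label{eq:kappa}
\begin{aligned}
\omega&=\Big[(\rho+1)\Big(\frac{\rho}{2\tau r}\Big)^{\rho}\Big]^{1/(\rho+1)},\\
\kappa_n=\kappa_n(\rho,\tau,r)&=\omega^n\sum_{j=0}^n\binom nj\,\Gamma\Big(1+\frac{j}{\rho+1}\Big)\,\Gamma\Big(1+\frac{n-j}{\rho+1}\Big).
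\end{aligned}
\end{equation}

We begin with two one-dimensional competitors. In the setting of the next theorem, \cite[Theorem~1.1]{GS} states that the probability that the origin turns blue has its $\liminf$ and $\limsup$ in $(0,1)$, and that these approach $1$ as $a\to0$ and $0$ as $a\to\infty$.

\begin{theorem}\label{thm:1d}
Let $\cR=\{0\}\times([-\rho,\rho]\cap\bZ)$, $\cB=([-\tau,\tau]\cap\bZ)\times\{0\}$, and $\gamma=\frac1\tau+\frac\rho{\rho+1}$. If $q\sim ap^\gamma$ with $a\in(0,\infty)$, then
$$
\lim_{p\to0}\P(0\text{ is eventually blue})=\Psi(\kappa_\tau a^\tau),\qquad\text{where }\ \Psi(\lambda)=1-\Big(\frac{\lambda}{1+\lambda}\Big)^2.
$$
\end{theorem}

This determines the asymptotic densities of all three states for all small $p$ and $q$, including both transitions between the three phases of \cite[Corollary~1.2]{GS}.

\begin{corollary}\label{cor:phases}
Take the neighborhoods of Theorem~\ref{thm:1d}, and let $\gamma'=\frac1\rho+\frac\tau{\tau+1}$. As $p,q>0$ tend to $0$ in an arbitrary manner,
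\begin{align*}
\P(0\text{ is eventually blue})&=\Psi\big(\kappa_\tau(\rho,\tau,r)\,(q/p^\gamma)^\tau\big)+o(1),\\
\P(0\text{ is eventually red})&=\Psi\big(\kappa_\rho(\tau,\rho,1/r)\,(p/q^{\gamma'})^\rho\big)+o(1).
\end{align*}
\end{corollary}

In our second theorem red is two-dimensional. We assume that
\begin{equation}\label{eq:B}
\cB=([-\tau',\tau]\cap\bZ)\times\{0\},\qquad \tau'\in\{0,\tau\},
\end{equation}
so that blue spreads either leftward or in both directions. We also assume that $\cR$ is symmetric about both axes and that, for an integer $\sigma\ge1$,
\begin{equation}\label{eq:R}
\big(([-\sigma,\sigma]\times\{0\})\cup(\{0\}\times[-\rho,\rho])\big)\cap\bZ^2\ \subset\ \cR\ \subset\ [-\sigma,\sigma]\times[-\rho,\rho].
\end{equation}
The horizontal speed of red is then $v=\sigma/r$. When $\cR$ is an $\ell^1$-ball and $\cB$ is symmetric or equal to $\{e_1\}$, \cite[Theorem~1.3]{GS} gives bounds of the kind described above.

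\begin{theorem}\label{thm:2d}
Assume \eqref{eq:B} and \eqref{eq:R}.

\noindent (1) There are a constant $\kappa\in(0,\infty)$ and a function $\Phi$ such that, if $q\sim ap^{1+\rho/(\rho+1)}$ with $a\in(0,\infty)$, then
$$
\lim_{p\to0}\P(0\text{ is eventually blue})=\Phi(\kappa a).
$$
The function $\Phi$ is real analytic on $(0,\infty)$, decreases strictly from $1$ to $0$, and depends on $\cR$ and $r$ only through $\rho$ and $v$.

\noindent (2) If $\tau'=\tau\ge v$, then
$$
\Phi(\lambda)=\frac1{(1+\lambda)^2}\Big(1+\frac{2\tau\lambda}{\tau+v}\Big).
$$
If in addition $\cR$ is the $\ell^1$-ball of radius $\rho$, then $\kappa=\kappa_1=2\omega\,\Gamma(1+\frac1{\rho+1})$.

\noindent (3) If $v\ge\tau'$, then $\Phi(\lambda)=\bE e^{-\lambda|J|}$, where $J$ is the random interval defined in Section~\ref{sec:semi}. With $\chi=(v+\max(v,\tau))/(\tau+\tau')$,
$$
\frac1{1+\chi\lambda}\le\Phi(\lambda)\le\frac1{1+\lambda},\qquad\text{and}\qquad \Phi(\lambda)\sim\frac1{\chi\lambda}\ \text{ as }\lambda\to\infty.
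$$
\end{theorem}

In general, $\kappa$ is given by \eqref{eq:kappa def}. When $\rho=\tau=r=1$ we have $\kappa_1=\sqrt\pi$, which yields the two formulas in the abstract. Theorems~\ref{thm:1d} and~\ref{thm:2d} settle \cite[Open problem~5.1]{GS} in all its cases. The corollary takes only a few lines, so we prove it now.

\begin{proof}[Proof of Corollary~\ref{cor:phases}]
Attach a tie-breaking coin to each site. Every update then preserves the order blue $<$ empty $<$ red on configurations, so $\P(0\text{ is eventually blue})$ is nonincreasing in $q$. By passing to subsequences, assume that $q/p^\gamma\to a\in[0,\infty]$. The first formula is Theorem~\ref{thm:1d} if $0<a<\infty$, and follows from it by monotonicity otherwise. For the second, exchange the colors and the axes, and measure time in units of $r$.
\end{proof}

The main difficulty in Theorem~\ref{thm:2d} is that red seeds cooperate: one of them may cut a blue line that would have stopped another. In Section~\ref{sec:paths} we show that such help can always be traded for a path from a single red seed that avoids blue lines which are never cut. This lets us treat red seeds one at a time. In Section~\ref{sec:one seed} we show that one seed reaches, on average, about $\kappa p^{-\rho/(\rho+1)}$ rows, and does so in time $o(1/p)$. On the horizontal scale $1/p$, the seeds that reach the $x$-axis therefore act as a Poisson process of red vertical walls. Section~\ref{sec:2d} resolves the contest between the walls and the blue seeds near the axis. Theorem~\ref{thm:1d} is proved in Section~\ref{sec:1d}, and Section~\ref{sec:open} contains an extension to joint distributions and two questions.

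\section{Red paths}\label{sec:paths}

Throughout, we use the scales
$$
L=1/p,\qquad N=p^{-\rho/(\rho+1)},\qquad \ell=\log L,\qquad M=N\ell,\qquad m=N/\ell.
$$
Thus $m\ll N\ll M\ll L$ and $N(pN)^\rho=1$. Positive constants $C$ and $\delta$ depend only on $\cB$, $\cR$ and $r$, while those implicit in $O(\cdot)$ may depend on any fixed parameter. As in \cite{GS}, we sample the seeds in two stages. We first choose the blue seeds, and then independently declare each site \textbf{potentially red} with probability $q'=q/(1-p)$. The red seeds are the potentially red sites that are not blue seeds.

In this section $\sigma=0$ is allowed. Let
$$
I(x,t)=[x-\tau't,\,x+\tau t],
$$
which is empty for $t<0$. A site $(x,y)$ can be blue at time $t$ only if row $y$ has a blue seed in $I(x,t)$.

A \textbf{red path} is a sequence of sites $z_k=(x_k,y_k)$, $0\le k\le n$, with increments in $\cR$. It visits $z_k$ at time $kr$, and its \textbf{duration} is $nr$. We call the path
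\begin{itemize}
\item \textbf{safe} if, for every $k$, row $y_k$ has no blue seed in $I(x_k,kr)$;
\item \textbf{admissible} if, for every $k$, row $y_k$ has no blue seed in $I(x_k,kr-1)$; and
\item \textbf{$d$-admissible}, for $d\in[0,\infty]$, if it is admissible once the blue seeds with first coordinate less than $x_0-d$ are deleted.
\end{itemize}
Each property implies the next, and $\infty$-admissible means admissible. All three depend only on the blue seeds and make no reference to the dynamics.

\begin{lemma}\label{lem:intercept}
Let $j\ge0$ be an integer and $(c,y)$ a blue seed with $c\in I(x,j)$. If $(x,y)$ is not blue at time $j$, then some site $(x',y)$ is red at a time $i\le j$, where
$$
I(x',i)\subset I(x,j)\qquad\text{and}\qquad x'\ge\min(x,c+\tau i).
$$
\end{lemma}

\begin{proof}
If $c>x$, let $c_i=\max(x,c-\tau i)$. If $c<x$, which forces $\tau'=\tau$, let $c_i=\min(x,c+\tau i)$. Then $c_0=c$, $c_j=x$, and $I(c_i,i)\subset I(x,j)$ for $i\le j$. Take the first $i$ such that $(c_i,y)$ is not blue at time $i$. This site has a blue neighbor at time $i-1$, so at time $i$ it is nonempty, and hence red.
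\end{proof}

The next lemma is the basis of our approach.

\begin{lemma}\label{lem:paths}
(1) If a safe path starts at a red seed, then each $z_k$ is red at time $kr$.

\noindent (2) If $(x,y)$ is red at time $t$, then there is an admissible path from a red seed to a site $(x^*,y)$ whose duration $t^*$ satisfies
\begin{equation}\label{eq:dominate}
I(x^*,t^*)\subset I(x,t).
\end{equation}

\noindent (3) Suppose also that $v\le\tau'=\tau$ and $x\ge s+vt$ for some $s\in\bR$. Then (2) holds with the admissible path replaced by one that starts in a column $x_0\ge s$ and is $(x_0-s)$-admissible.
\end{lemma}

\begin{proof}
Part (1) follows by induction on $k$, as $z_k$ has a red neighbor at time $(k-1)r$ and cannot be blue at time $kr$.

For (2), we may assume that $t=nr$ is the time at which $(x,y)$ turns red, and we use induction on $n$. If $n=0$, the path with no steps will do. If $n\ge1$, there are two cases.

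Suppose that row $y$ has no blue seed in $I(x,t-1)$. Some site $(x',y')\in(x,y)+\cR$ is red at time $t-r$. Take the path that the induction hypothesis provides for it, and append the step $(x-x',y-y')$. The inclusion \eqref{eq:dominate} is preserved when both space-time points are translated by the same vector, so it holds for the extended path. It implies $I(x^*,t^*-1)\subset I(x,t-1)$, so the extended path is admissible.

Suppose instead that row $y$ has a blue seed at $c\in I(x,t-1)$. Apply Lemma~\ref{lem:intercept} with $j=\lceil t-1\rceil<t$. It gives a site $(x',y)$ that is red at a time $i<t$, with $I(x',i)\subset I(x,t)$. The path provided for that site also serves for $(x,y)$.

For (3), run the same induction, taking into account only blue seeds with $c\ge s$. We need only check that the extra hypothesis is inherited. In the first case, $x'\ge x-\sigma\ge s+v(t-r)$. In the second, $x'\ge\min(x,c+\tau i)\ge s+vi$.
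\end{proof}

We will use the following Poisson approximation theorem \cite[Theorem~2]{AGG}.

\begin{lemma}\label{lem:AGG}
Let $(A_i)$ be finitely many events. Suppose that each index $i$ has a set of indices $B_i\ni i$ such that $A_i$ is independent of the family $(A_j)_{j\notin B_i}$. Let
$$
\Delta=\sum_i\sum_{j\in B_i}\P(A_i)\P(A_j)+\sum_i\sum_{j\in B_i\setminus\{i\}}\P(A_i\cap A_j).
$$
Then the family of indicators of the $A_i$ is within total variation distance $4\Delta$ of a family of independent Poisson variables with means $\P(A_i)$.
\end{lemma}

It suffices to prove our limits along an arbitrary sequence $p\to0$. When countably many functionals of the initial configuration converge jointly in law, Skorokhod's representation theorem lets us couple the models along the sequence so that they converge almost surely. The rest of each configuration is sampled from its conditional law. By including indicators among the functionals, we can also arrange that each of countably many events of probability $1-o(1)$ almost surely holds for all small $p$. We call this a \textbf{Skorokhod coupling}.

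\section{One red seed}\label{sec:one seed}

In this section and the next, we assume \eqref{eq:B} and \eqref{eq:R} with $\sigma\ge1$. We say that red is \textbf{slow} if $v<\tau'$, in which case $\tau'=\tau$.

Let $H^d_t$ be the greatest height reached by a $d$-admissible path from the origin of duration at most $t$, and write $H_t=H_t^\infty$. Let $S$ be the set of rows $y\ge1$ reached by safe paths from the origin of duration at most $M$. We will show that $|S|$ and $H_t$ have asymptotically the same mean when $t$ is of order $L$.

\subsection{A continuous process}

Let $\|\cdot\|$ be the norm whose unit ball is the convex hull of $r^{-1}\cR$. The points $(y;c_1,\dots,c_\rho)$ of a unit-intensity Poisson process on $(0,\infty)\times\bR^\rho$ will be called \textbf{barriers}. A barrier represents $\rho$ consecutive rows with blue seeds at $c_1,\dots,c_\rho$.

Consider a curve $(x(t),y(t))$ that starts at the origin at time $0$ and is $1$-Lipschitz for $\|\cdot\|$. It is \textbf{unblocked} if at no time $t$ is there a barrier with $y=y(t)$ and $c_1,\dots,c_\rho\in I(x(t),t)$. Let $U_K$ be the supremum of the heights reached by unblocked curves of duration at most $K$, and set
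\begin{equation}\label{eq:kappa def}
U=\sup_KU_K,\qquad \kappa=2\,\bE U.
\end{equation}
Let $g_K(h)$ be the probability that an unblocked curve of duration at most $K$ reaches height $h$. Then $\bE U_K=\int_0^\infty g_K(h)\,dh$.

Fix $K,h>0$ and let $W=(v+\tau)(K+1)$. Up to time $K+1$, the intervals $I(x(t),t)$ stay in $[-W,W]$, so only barriers with all $c_j\in[-W,W]$ matter. Finitely many of them lie below height $h$; in particular, $U_K>0$. Let their heights be $y_1<\dots<y_n$, and put $y_0=0$ and $y_{n+1}=h$. Let $c_i^-$ and $c_i^+$ be the smallest and the largest seed position in the $i$th barrier.

A \textbf{schedule} is a sequence $(x_i,t_i)$, $0\le i\le n+1$, with
$$
x_0=t_0=0,\qquad \|(x_i-x_{i-1},y_i-y_{i-1})\|\le t_i-t_{i-1},\qquad t_{n+1}\le K.
$$
Its \textbf{margin} is
\begin{equation}\label{eq:margin}
\min_{1\le i\le n}\max\{c_i^+-x_i-\tau t_i,\ x_i-\tau't_i-c_i^-\}.
\end{equation}
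Let $\mu$ be the supremum of the margins of all schedules, where $\min\emptyset=\infty$ and $\sup\emptyset=-\infty$.

\begin{lemma}\label{lem:margin}
We have $\P(\mu>0)=g_K(h)$ and $\P(\mu=0)=0$.
\end{lemma}

\begin{proof}
If an unblocked curve reaches height $h$ by time $K$, its first visits to the heights $y_i$ form a schedule with positive margin. Conversely, the linear interpolation of a schedule is at height $y_i$ only at time $t_i$, so it is a.s.\ unblocked if the margin is positive.

For the second claim, condition on $n$ and the heights. This fixes the set of schedules, and the seed positions have a density on $\bR^{\rho n}$. For $s\in\{1,-1\}^n$, define $\mu_s$ like $\mu$, but replace the $i$th maximum in \eqref{eq:margin} by its first entry if $s_i=1$ and by its second entry if $s_i=-1$. Then $\mu=\max_s\mu_s$. Translating the seeds of the $i$th barrier by $s_iu$, for all $i$, adds $u$ to $\mu_s$. So every line in a certain direction meets $\{\mu_s=0\}$ at most once, and this set has Lebesgue measure zero.
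\end{proof}

\subsection{Discrete approximation}

\begin{lemma}\label{lem:short}
For all $K,h>0$,
$$
\limsup_{p\to0}\P(H_{KN}\ge hN)\le g_K(h)\le\liminf_{p\to0}\P(\lceil hN\rceil\in S).
$$
\end{lemma}

\begin{proof}
Call a row $y\in[0,\lceil hN\rceil]$ \textbf{dirty} if it has a blue seed in $[-WN,WN]$, and \textbf{clean} otherwise. A \textbf{stack} consists of $\rho$ consecutive dirty rows. Rows are independently dirty with probability asymptotic to $2WNp$. By first moment bounds, the following hold with probability $1-o(1)$:
\begin{itemize}
\item at most $m$ rows are dirty, and rows $0$ and $\lceil hN\rceil$ are clean;
\item no $\rho+1$ consecutive rows are dirty; and
\item every row of a stack has exactly one blue seed in $[-WN,WN]$.
\end{itemize}
Apply Lemma~\ref{lem:AGG} to the positions of the stacks, with $\Delta=O(N(Np)^{\rho+1})=o(1)$. As $N(2WNp)^\rho=(2W)^\rho$, the heights and seed positions of the stacks, divided by $N$, converge in law to the barriers in $[0,h]\times[-W,W]^\rho$. Take a Skorokhod coupling.

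Suppose that $H_{KN}\ge hN$ along a subsequence. A red path cannot jump over a stack. If an admissible path first visits a stack in column $x$ at time $t$, then one of the seeds of that stack lies outside $I(x,t-1)$. A subsequential limit of these rescaled first visits, followed by the first visit to height at least $hN$, is a schedule with nonnegative margin. Thus $\mu\ge0$, and Lemma~\ref{lem:margin} gives the first inequality.

For the second, we claim that two sites $z,z'$ in clean rows, with no stack between them, are joined by a red path through clean rows of duration at most $\|z'-z\|+Cm$. By symmetry, assume that $z'-z$ is in the first quadrant. By \eqref{eq:R}, the part of the convex hull of $\cR$ in this quadrant has its vertices in $\cR$. Hence $z'-z$ is a nonnegative combination of two elements of $\cR$ in the quadrant, with coefficients adding up to $\|z'-z\|/r$. Round the coefficients down and cover the bounded remainder by unit steps. This gives a path of duration at most $\|z'-z\|+C$.

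Order the steps so that the horizontal ones come first. The other steps increase the height, so at most $m$ sites of the path are in dirty rows. Consider a maximal stretch of $j$ such sites, and the $j+1$ steps incident to them. Replace these steps by at most $j+1$ horizontal steps in the preceding clean row, followed by at most $\rho(j+1)$ vertical steps, each to the next clean row. Such steps are available because there is no stack in the way. This adds at most $2(\rho+1)m$ steps in all, and proves the claim.

Now suppose that $\mu>0$, and fix a schedule with positive margin. The $i$th barrier has a seed at positive distance from $I(x_i,t_i)$. Cross the $i$th stack in column $\lfloor x_iN\rfloor$ by two vertical steps: from the clean row just below the stack to the row of that seed, and then to the clean row just above the stack. Use the claim to join the origin, these crossings, and $(\lfloor x_{n+1}N\rfloor,\lceil hN\rceil)$. The resulting path crosses the $i$th stack by time $t_iN+o(N)$ and has duration at most $(K+1)N\le M$. It is therefore safe for small $p$, and the second inequality follows.
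\end{proof}

\subsection{Long times}

Next we show that red gains little height after time $KN$. The idea of confining red by blue layers on a geometric sequence of scales is from \cite[Section~3]{GS}. Admissible paths do not affect blue, so here a first moment estimate is enough.

\begin{lemma}\label{lem:long}
Assume that $d=\infty$, or that red is slow and $d\in[0,\infty]$. For all $K,W\ge1$ and all small enough $p$,
$$
\bE H^d_{WL}\le\bE H^d_{KN}+C(NK^{-\rho}+\ell).
$$
\end{lemma}

\begin{proof}
Let $\eta=\tau/(4v)$. For large $t$, we first find a deterministic family $\cQ_t$ of at most $C$ subintervals of $[-d,\infty)$, each containing at least $\delta t$ integers, with the following property. For every red path from the origin, one member of $\cQ_t$ lies in all the intervals $I(x_k,kr-1)$ with $t<kr\le(1+\eta)t$.

If red is slow, the single interval $[0,(\tau-v)t-\tau]$ works, since $|x_k|\le vkr$. If $d=\infty$, note that the $x_k$ in question lie in some interval $[\xi,\xi+\tau t/4]$ with $|\xi|\le Ct$. Their intervals then all contain $[\xi+\tau t/4,\,\xi+\tau(t-1)]$, whose length is at least $\tau t/2$. So we can take the intervals $[i\tau t/4,(i+1)\tau t/4]$ with $|i|\le C$.

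Let $t_j=(1+\eta)^jKN$ and $Y_0=H^d_{KN}+\rho$. Define $Y_{j+1}$ to be the least $y$ such that, for every $Q\in\cQ_{t_j}$, some $\rho$ consecutive rows in $(Y_j,y]$ all have a blue seed in $Q$. During the time interval $(t_j,t_{j+1}]$, a $d$-admissible path must avoid one of these groups of rows, and so cannot pass it. By induction, $H^d_{t_j}\le Y_j$.

The event $\{H^d_{KN}\le y\}$ depends only on the rows up to $y+\rho$. Hence every $Y_j$ is a stopping time when the rows are revealed in increasing order. Examining disjoint groups of $\rho$ rows above $Y_j$ gives
$$
\bE(Y_{j+1}-Y_j)\le C\big(1-(1-p)^{\delta t_j}\big)^{-\rho}\le C\big(1+(pt_j)^{-\rho}\big)=C\big(1+NK^{-\rho}(1+\eta)^{-\rho j}\big).
$$
Now sum over the at most $C\ell$ indices $j$ with $t_j<WL$.
\end{proof}

From now on, let $d=M$ if red is slow, and $d=\infty$ otherwise.

\begin{lemma}\label{lem:mean}
We have $0<\kappa<\infty$ and, for every $W\ge1$,
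$$
\bE|S|\sim\bE H^d_{WL}\sim\kappa N/2.
$$
If red is slow, then also $\bE H^0_{WL}=O(N)$.
\end{lemma}

\begin{proof}
For fixed $K$ and small $p$, we have $|S|\le H^d_{WL}$ and $H^d_{KN}=H_{KN}\le\rho KN/r$. Integrate Lemma~\ref{lem:short} over $h$, using Fatou's lemma and, for the bounded variable $H_{KN}/N$, its reverse form. Together with Lemma~\ref{lem:long}, this gives
$$
\bE U=\sup_{K'}\bE U_{K'}\le\liminf_{p\to0}\frac{\bE|S|}N\le\limsup_{p\to0}\frac{\bE H^d_{WL}}N\le\bE U_K+CK^{-\rho}.
$$
Taking $K=1$ shows that $\bE U<\infty$, and we have seen that $U>0$. Letting $K\to\infty$ gives the asymptotics. The last statement is Lemma~\ref{lem:long} with $K=1$.
\end{proof}

\section{Two-dimensional red}\label{sec:2d}

Assume that $q\sim ap^{1+\rho/(\rho+1)}$, so that $q'N\sim ap$, and let $\lambda=\kappa a$. Let $\Pi$ and $\Pi_y$, $y\in\bZ$, be independent Poisson processes on $\bR$, where $\Pi$ has intensity $\lambda$ and each $\Pi_y$ has intensity $1$.

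\subsection{Walls}

A column is a \textbf{wall} if it contains a red seed from which a safe path of duration at most $M$ leads to row $0$.

\begin{lemma}\label{lem:walls}
(1) After multiplication by $p$, the positions of the walls and of the blue seeds in the rows $y\in\bZ$ converge jointly in law to $\Pi$ and $(\Pi_y)$.

\noindent In (2) and (3), fix an integer $W\ge1$, and consider paths of duration at most $WL$ that start at a red seed in $[-WL,WL]\times\bZ$ and end in a row $y$ with $|y|\le W$.

\noindent (2) With probability $1-o(1)$, every such $d$-admissible path starts in a wall.

\noindent (3) If red is slow and $u\in\bR$, then with probability $1-o(1)$ no such $0$-admissible path starts in $[uL,uL+M]\times\bZ$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of sites in column $0$ from which a safe path of duration at most $M$ leads to row $0$. Let $Z'\supset Z$ be the set of sites in that column from which a $d$-admissible path of duration at most $WL$ leads to a row $y$ with $|y|\le W$. By translation invariance and reflection symmetry,
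$$
2\,\bE|S|\le\bE|Z|\le\bE|Z'|\le2W+1+2\,\bE H^d_{WL}.
$$
By Lemma~\ref{lem:mean}, $\bE|Z|\sim\kappa N$ and $\bE|Z'\setminus Z|=o(N)$. These sets are independent of the potentially red sites. The expected number of red seeds violating (2) is thus $o(LNq')=o(1)$. Similarly, the expected number violating (3) is $O(MNq')=o(1)$.

No site of $Z$ is a blue seed, and $q'|Z|=O(qM)=o(1)$. Therefore
$$
\P(\text{column $0$ is a wall})=\bE\big[1-(1-q')^{|Z|}\big]\sim q'\,\bE|Z|\sim\lambda p.
$$
Fix $k$, and let $A_x$ be the event that column $x$ is a wall after the blue seeds in rows $|y|\le k$ are deleted. This event requires a potentially red site in column $x$ within distance $CM$ of the axis. If it occurs and $x$ is not a wall, then also one of the deleted seeds is within distance $CM$ of column $x$. The probability of this is $O(qM\cdot pM)=o(p)$. So in a window of length $O(L)$ we may replace the walls by $\{x:A_x\text{ occurs}\}$, which is independent of the blue seeds in rows $|y|\le k$. Finally, $A_x$ depends only on columns within distance $CM$ of $x$, and Lemma~\ref{lem:AGG} applies with
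$$
\Delta=O\big(LM(qM)^2\big)=O(pM\ell^2)=o(1).
$$
This proves (1).
\end{proof}

For the rest of this section we work in a Skorokhod coupling. In it, the convergence in (1) is almost sure. Moreover, for each integer $W$ and rational $u$, the events in (2) and (3), and their mirror images in the $y$-axis, hold for all small $p$.

\subsection{A semi-discrete process}\label{sec:semi}

We now define, in terms of the Poisson processes, the event $E$ on which blue will win, and we let $\Phi(\lambda)=\P(E)$.

Assume first that red is slow, and let $\theta=\tau/v>1$. Let $-w_-<0<w_+$ be the points of $\Pi$ adjacent to $0$, and $-b_-<0<b_+$ those of $\Pi_0$. Set
$$
E=E_+\cup E_-,\qquad E_\pm=\{b_\pm<\min(w_\pm,\theta w_\mp)\}.
$$

If red is not slow, it can profit from detours through other rows. Let
$$
T=\min\{t:I(0,t)\cap\Pi_0\ne\emptyset\}
$$
be the time at which unobstructed blue would reach the origin. A \textbf{gap} in row $y$ is a component of $\bR\setminus\Pi_y$. A \textbf{route} from $u\in\bR$ consists of points $(x_0,t_0)=(u,0),(x_1,t_1),\dots,(x_n,t_n)$ and rows $y_1,\dots,y_n$, with $n\ge1$ and
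$$
|x_i-x_{i-1}|\le v(t_i-t_{i-1}),\qquad |y_{i+1}-y_i|\le\rho,\qquad y_n=0.
$$
Its $i$th leg moves linearly from $(x_{i-1},t_{i-1})$ to $(x_i,t_i)$ in row $y_i$, and changing rows takes no time. The route is \textbf{winning} if
\begin{itemize}
\item for each $i$, one gap in row $y_i$ contains both $I(x_{i-1},t_{i-1})$ and $I(x_i,t_i)$; and
\item the interior of $I(0,T)$ contains $I(x_n,t_n)$.
\end{itemize}
It is \textbf{weakly winning} if the same holds with the gaps and the interior of $I(0,T)$ replaced by their closures. By convexity, the first condition extends to all the intervals along a leg. Let $J$ and $J^*$ be the sets of starting points of winning and weakly winning routes, respectively, and set
$$
E=\{\Pi\cap J=\emptyset\}.
$$

\begin{lemma}\label{lem:J}
Assume that red is not slow. Then $I(0,T)\subset J^*\subset[-vT,\max(v,\tau)T]$, and $(\inf J^*,\sup J^*)\subset J\subset J^*$. In particular, $J$ is an interval, and a.s.\ $\Pi\cap J=\Pi\cap J^*$.
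\end{lemma}

\begin{proof}
Routes with $t_n=0$ show that $I(0,T)\subset J^*$ and that $J$ contains the interior of $I(0,T)$. A weakly winning route from $u$ has $x_n\in I(0,T-t_n)$ and $|u-x_n|\le vt_n$. Since $v\ge\tau'$, this gives the outer bound on $J^*$.

Take a weakly winning route from $u\notin I(0,T)$. Then $t_n>0$, so the midpoint $\zeta$ of $I(x_n,t_n)$ is interior to $I(0,T)$. It suffices to show that every $u'$ strictly between $u$ and $\zeta$ is in $J$. The midpoint of $I(x,t)$ moves continuously along the route, so it equals $u'$ at some time $s>0$. Translate the part of the route after time $s$ by
$$
(x,t)\mapsto\big(x+(\tau-\tau')s/2,\ t-s\big).
$$
The result is a route from $u'$. Each of its intervals is the original one shortened by $(\tau+\tau')s/2$ at both ends, so it is winning.
\end{proof}

\subsection{Red wins}

By a \textbf{block} we mean $\tau$ consecutive sites in row $0$ that are all eventually red. Blue cannot cross a block.

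\begin{lemma}\label{lem:red wins}
Almost surely on $E^c$, for all small $p$ the origin is never blue.
\end{lemma}

\begin{proof}
For each $u\in\Pi$, a safe path from a red seed arrives in row $0$ at position $uL+o(L)$ at time $o(L)$. Almost surely $u$ belongs to no $\Pi_y$, so the path remains safe if we add a bounded number of steps. In particular, by Lemma~\ref{lem:paths}(1), there is a block at $uL+o(L)$ that is red by time $o(L)$.

Assume that red is slow. If $b_+>w_+$ and $b_->w_-$, then blocks separate the origin from all blue seeds in its row. Otherwise, by symmetry, assume that $b_+<w_+$. As $E_+$ fails, a.s.\ $b_+>\theta w_-$. Hence $w_-<w_+$ and, as $E_-$ fails, $b_->w_-$. The sites between the block near $-w_-L$ and the origin can then turn blue only from the right, and not before time $b_+L/\tau-o(L)$. Red runs from the block to the origin by time $w_-L/v+o(L)$, which is earlier.

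Assume that red is not slow, and take a winning route from a point $u\in\Pi$. If $\tau'=\tau$, add a final leg to $0$ at speed $v$. This leg ends at time $t_n+|x_n|/v\le t_n+|x_n|/\tau<T$, so the route is still winning. Continue the safe path above by unit vertical steps to row $y_1$. Then follow the route magnified by $L$, using horizontal steps along the legs and one vertical step for each change of row. By \eqref{eq:R}, this can be done with errors $o(L)$ in space and time. The intervals along each leg stay in a compact subset of a gap, so the path is safe for small $p$.

If $\tau'=\tau$, a further $o(L)$ steps bring the path safely to the origin, which therefore turns red. If $\tau'=0$, then $I(x_n,t_n)\subset(0,\tau T)$, and $\tau$ further unit steps create a block between the origin and the first blue seed to its right. In this case no blue comes from the left.
\end{proof}

\subsection{Blue wins}

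\begin{lemma}\label{lem:blue wins}
Almost surely on $E$, for all small $p$ the origin is eventually blue.
\end{lemma}

\begin{proof}
Suppose that $E$ occurs, but that along a subsequence the origin is never blue.

Assume first that red is slow and, by symmetry, that $E_+$ occurs. Choose a rational $u$ with $-w_-<u<-b_+/\theta$. Let $c=b_+L+o(L)$ be the first blue seed to the right of the origin, and let $j=\lceil c/\tau\rceil$. By Lemma~\ref{lem:intercept}, a site $(x',0)$ with $x'\ge0$ is red at a time $i\le j$, and $I(x',i)\subset I(0,j)$. For small $p$ we have $uL+vj\le0$, so Lemma~\ref{lem:paths}(3) applies with $s=uL$. It gives an $(x_0-uL)$-admissible path of duration $t^*\le j$ from a red seed in column $x_0$ to a site $(x^*,0)$, with
$$
uL\le x_0\le x^*+vt^*\le x^*+\tau t^*\le\tau j.
$$
As $[u,b_+]\subset(-w_-,w_+)$, column $x_0$ is not a wall for small $p$. This contradicts Lemma~\ref{lem:walls}(2) if $x_0\ge uL+M$, and Lemma~\ref{lem:walls}(3) otherwise.

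Now assume that red is not slow. Let $j$ be the least integer such that row $0$ has a blue seed in $I(0,j)$, so that $pj\to T$. Lemmas~\ref{lem:intercept} and~\ref{lem:paths}(2) give an admissible path from a red seed to row $0$ with $I(x^*,t^*)\subset I(0,j)$. Choose an integer $W>(v+2\tau)T$. For small $p$, the path has duration at most $WL$, and its positions and intervals lie in $[-WL,WL]$. By Lemma~\ref{lem:walls}(2) it starts in a wall. Along a further subsequence, its rescaled starting position thus converges to some $u\in\Pi$. We will show that $u\in J^*$, which contradicts Lemma~\ref{lem:J}. If $t^*<1$ infinitely often, then $u\in I(0,T)\subset J^*$, so assume that $t^*\ge1$.

Almost surely, there are two bands of $\rho$ consecutive rows, one above and one below row $0$, in which the $\Pi_y$ have no points in $[-W,W]$. For small $p$ these rows have no blue seeds in $[-WL,WL]$. If the path visits a band, consider its last such visit, and project the earlier part of the path onto the row of that visit. The new path is admissible and starts in the same column. A band cannot be jumped over, so in either case we obtain a path confined to a set of rows that is finite and does not depend on $p$.

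Discard the sites visited before time $1$. For each remaining site, $I(x_k,kr-1)$ is nonempty and lies between two consecutive blue seeds of row $y_k$. Label the site by this pair of seeds. The number of possible labels is bounded as $p\to0$. Go from the first site to the last site with the same label, make one step of the path, go to the last site with the new label, and so on. No label is used twice, so this produces a bounded number of legs. Each leg starts and ends in the same row, and its average horizontal speed is at most $v$. Along a subsequence, the number of legs and their rows are constant, and their rescaled endpoints and labels converge. The limit is a weakly winning route from $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2d}}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
By Lemmas~\ref{lem:red wins} and~\ref{lem:blue wins}, $\P(0\text{ is eventually blue})\to\P(E)=\Phi(\kappa a)$. The definition of $\Phi$ involves only $\tau$, $\tau'$, $\rho$ and $v$. The other properties claimed in (1) follow from the formulas and bounds in (2) and (3), which we now prove.

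If $v\ge\tau'$, then $\Phi(\lambda)=\bE e^{-\lambda|J|}$, since $J$ is independent of $\Pi$. The variable $X=(\tau+\tau')T$ is exponential with mean $1$, and $X\le|J|\le\chi X$ by Lemma~\ref{lem:J}. This gives the two bounds in (3). Suppose that $\Pi_1$ has no point within distance $(v+2\tau)T$ of $0$. From any $u$ with $|u|<vT$, we obtain a winning route by running in row $1$ at speed $v$ to a point just to the right of $0$, and then moving to row $0$. Hence $|J|=\chi X$, except on an event whose conditional probability given $X$ is at most $CX$. It follows that
$$
0\le\Phi(\lambda)-\frac1{1+\chi\lambda}\le C\,\bE\big[Xe^{-\lambda X}\big]=\frac{C}{(1+\lambda)^2},
$$
which completes the proof of (3).

If $v=\tau'=\tau$, then $\chi=1$ and $\Phi(\lambda)=1/(1+\lambda)$, as (2) claims. If red is slow, let $w=\min(w_+,w_-)$ and $w'=|w_+-w_-|$. These are independent exponential variables with rates $2\lambda$ and $\lambda$, and
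$$
\min(w_+,\theta w_-)+\min(w_-,\theta w_+)=2w+\min(w',(\theta-1)w).
$$
Integrating over $b_\pm$, then $w'$, and then $w$, we get
$$
\P(E^c)=\bE\Big[e^{-2w}\,\frac{\lambda+e^{-(1+\lambda)(\theta-1)w}}{1+\lambda}\Big]=\frac{1}{(1+\lambda)^2}\Big(\lambda^2+\frac{2\lambda}{1+\theta}\Big).
$$
This is equivalent to the formula in (2).

Finally, let $\cR$ be the $\ell^1$-ball, with $v=\rho/r\le\tau=\tau'$. Then $\|(x,y)\|=(|x|+|y|)/v$. A curve that is at $(x,y)$ at time $t$, with $y>0$, has $\tau t\ge|x|+\tau y/v$, and so $I(x,t)\supset I(0,y/v)$. Thus a barrier that blocks the vertical curve $(0,vt)$ blocks every curve, and
$$
\P(U>h)=\exp\Big(-\int_0^h(2\tau y/v)^\rho\,dy\Big)=\exp\big(-(h/\omega)^{\rho+1}\big).
$$
Therefore $\kappa=2\omega\,\Gamma(1+\frac1{\rho+1})$.
\end{proof}

\section{One-dimensional red}\label{sec:1d}

We now take the setting of Theorem~\ref{thm:1d}, so $\sigma=0$, $\tau'=\tau$, and $(q'N)^\tau\sim a^\tau p$. A block now requires a separate red seed in each of its $\tau$ columns. Each color also crosses many incomplete obstacles made by the other, and the following observation bounds the resulting delay.

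\begin{lemma}\label{lem:greedy}
Let $F$ be a set of at most $m$ integers strictly between $i$ and $i'$ that does not contain $k$ consecutive integers. Then there is a strictly monotone walk from $i$ to $i'$, with steps of length at most $k$, that avoids $F$ and reaches each of its points $j$ within $|j-i|/k+m+1$ steps.
\end{lemma}

\begin{proof}
Always take the longest step that avoids $F$ and does not pass $i'$. Apart from the last one, a step is shorter than $k$ only if the point at distance $k$ is in $F$. Different steps give different such points.
\end{proof}

Let $\alpha=\tau r/\rho$ and $M_0=\lfloor M\min(1,1/(2\alpha))\rfloor$. For $\epsilon\in[-1,1]$, call a row $j\in[1,y]$ \textbf{$(x,y,\epsilon)$-dangerous} if it has a blue seed within distance $\alpha(y-j)+\epsilon N$ of column $x$. This property is preserved when $y$ increases. Let $U_x^\epsilon$ be the least $y$ for which $\rho$ consecutive rows are $(x,y,\epsilon)$-dangerous, and let $D_x^\epsilon$ be the same quantity for the configuration reflected in the $x$-axis. Let $A_x^\epsilon$ be the event that each of the columns $x,\dots,x+\tau-1$ has a potentially red site at a height in
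$$
\big(-\min(D_x^\epsilon,M_0),\ \min(U_x^\epsilon,M_0)\big).
$$

Call a column \textbf{active} if it has a potentially red site with $|y|\le M_1:=(1+\rho/r)M$. Up to time $M$, all red sites with $|y|\le M$ descend from such sites. Columns are independently active, with probability $\nu=O(p^{1/\tau}\ell)$. A \textbf{run} consists of $\tau$ consecutive active columns.

\begin{lemma}\label{lem:1d poisson}
The set $\{px:A_x^\epsilon\text{ occurs}\}$ is independent of the blue seeds in row $0$, and converges in law to a Poisson process of constant intensity $\lambda_\epsilon$. Moreover, $\lambda_\epsilon\to\kappa_\tau a^\tau$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
The independence is clear from the definition. Apply Lemma~\ref{lem:AGG} to groups of $\rho$ consecutive dangerous rows, again with $\Delta=O(N(Np)^{\rho+1})$. For $s>0$, this gives
$$
\P(U_0^\epsilon>sN)\to\exp\Big(-\int_0^s\big(2\max(\alpha u+\epsilon,0)\big)^\rho\,du\Big)=:\P(V_\epsilon>s).
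$$
If $CN\le y\le M$, each row $j\le y/2$ is $(0,y,\epsilon)$-dangerous with probability at least $\delta py$. Considering disjoint groups of $\rho$ rows, we obtain
\begin{equation}\label{eq:tail}
\P(U_0^\epsilon>y)\le\exp\big(-\delta(y/N)^{\rho+1}\big).
\end{equation}
Hence all moments of $\min(U_0^\epsilon,M_0)/N$ converge to those of $V_\epsilon$. As $q'M\to0$, and $D_0^\epsilon$ is an independent copy of $U_0^\epsilon$,
$$
\P(A_0^\epsilon)\sim(q')^\tau\,\bE\big(\min(U_0^\epsilon,M_0)+\min(D_0^\epsilon,M_0)-1\big)^\tau\sim\lambda_\epsilon p,\qquad \lambda_\epsilon=a^\tau\,\bE(V_\epsilon+V_\epsilon')^\tau,
$$
where $V_\epsilon'$ is an independent copy of $V_\epsilon$. By dominated convergence, $\lambda_\epsilon$ is continuous in $\epsilon$. Also $\P(V_0>s)=\exp(-(s/\omega)^{\rho+1})$, so $\bE V_0^j=\omega^j\Gamma(1+\frac j{\rho+1})$ and $\lambda_0=\kappa_\tau a^\tau$.

The event $A_x^\epsilon$ depends only on columns within distance $M$ of $x$, and it implies that a run starts at $x$. Treating overlapping and disjoint pairs of runs separately, we can apply Lemma~\ref{lem:AGG} in a window of length $O(L)$ with
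\begin{equation}\label{eq:pairs}
\Delta=O\big(L\nu^{\tau+1}+LM\nu^{2\tau}\big)=o(1).
\end{equation}
This proves the Poisson convergence.
\end{proof}

\begin{lemma}\label{lem:sandwich}
Fix $\epsilon\in(0,1]$ and $W\ge1$. With probability $1-o(1)$, the origin is never red and, for all $|x|\le WL$,
$$
A_x^\epsilon\ \Longrightarrow\ [x,x+\tau-1]\times\{0\}\text{ is a block}\ \Longrightarrow\ A_x^{-\epsilon}.
$$
\end{lemma}

\begin{proof}
With probability $1-o(1)$, column $0$ is inactive and the following hold for all runs and all $x$ in $[-2WL,2WL]$.
\begin{enumerate}[label=(\alph*)]
\item Distinct runs are more than $3M$ apart. Each column of a run has exactly one potentially red site with $|y|\le M_1$, and this site is a red seed. Row $0$ has no blue seed within distance $2M$ of a run.
\item At most $m$ columns within distance $2M$ of $x$ are active, and at most $m$ rows $|y|\le M$ have a blue seed within distance $2M$ of column $x$.
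\item We have $U_x^{-\epsilon},D_x^{-\epsilon}\le M_0$. For each of the intervals $(x,x+M/2]$ and $[x-M/2,x)$, both $[1,M]$ and $[-M,-1]$ contain $\rho$ consecutive rows that all have a blue seed in that interval.
\end{enumerate}
Indeed, the expected number of violations of (a) is $O(L\nu^{\tau+1}+LM\nu^{2\tau}+L\nu^\tau Mp)=o(1)$. The counts in (b) are binomial with means $o(m)$, so each exceeds $m$ with probability at most $e^{-m}$. For a given $x$, (c) fails with probability $O(\exp(-\delta\ell^{\rho+1}))=o(p)$, by \eqref{eq:tail} and its proof. Assume from now on that all these properties hold.

Suppose that $A_x^\epsilon$ occurs. Let $(x',y)$ be the red seed in one of its columns, and assume by symmetry that $y\ge0$. If $y=0$, then $(x',0)$ is already red. Otherwise $0<y<\min(U_x^\epsilon,M_0)$, so there are at most $m$ rows that are $(x,y,\epsilon)$-dangerous, and no $\rho$ of them are consecutive. Lemma~\ref{lem:greedy} gives a vertical red path from $(x',y)$ to $(x',0)$ whose intermediate sites avoid these rows. If it visits row $j$ at time $t$, then
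$$
\tau t+\tau\le\alpha(y-j)+Cm\le\alpha(y-j)+\epsilon N\le2M.
$$
Together with (a), this shows that the path is safe. The first implication follows from Lemma~\ref{lem:paths}(1).

For the second implication, call $\rho$ consecutive sites of a column a \textbf{seal} if they are all eventually blue. Red cannot cross a seal. We claim that, for $|x'|\le WL+\tau$, each of the segments $\{x'\}\times[1,M]$ and $\{x'\}\times[-M,-1]$ contains a seal provided that it has no red site at time $M$. By (a), one of the intervals $(x',x'+M/2]$ and $[x'-M/2,x')$ contains no run. By Lemma~\ref{lem:greedy}, the $\rho$ blue seeds that (c) provides on that side spread through inactive columns to column $x'$ by time $M/2$. This proves the claim. In particular, in an inactive column the site $(x',0)$ lies between two seals with no red seed between them, so it is never red. This applies to the origin.

It follows that the columns of a block starting at $x$ form a run. Suppose that $A_x^{-\epsilon}$ fails. By (c) and symmetry, we may assume that the red seed $(x',y)$ of one of these columns has $y\ge y^*:=U_x^{-\epsilon}$. There are $\rho$ consecutive rows $j\in[1,y^*)$, each with a blue seed within distance $\alpha(y^*-j)-\epsilon N$ of column $x$. By (a), no run lies strictly between such a seed and column $x'$. By (b) and Lemma~\ref{lem:greedy}, the seed is joined to $(x',j)$, through inactive columns, by a walk with steps of length at most $\tau$. The number of its steps is at most
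$$
\frac{\alpha(y^*-j)-\epsilon N+\tau}{\tau}+m+1<\frac{r(y^*-j)}\rho\le M.
$$
Red cannot reach $(x',j)$ before time $r(y^*-j)/\rho$, so this site turns blue. Thus a seal separates $(x',y)$ from row $0$. Then $\{x'\}\times[-M,-1]$ has no red site at time $M$, and by the claim it contains a seal too. So $(x',0)$ is never red, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
Suppose that the origin is never red. Then it is eventually blue if and only if some blue seed in row $0$ is not separated from it by a block: in the absence of a block, blue can advance through sites that are never red. With probability $1-2e^{-W}-o(1)$ or more, row $0$ has a blue seed within distance $WL$ on each side of the origin.

For independent Poisson processes with intensities $\lambda$ and $1$, the probability that the first has the nearer point on both sides of $0$ is $(\lambda/(1+\lambda))^2$. So Lemmas~\ref{lem:1d poisson} and~\ref{lem:sandwich} give, after letting $W\to\infty$,
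$$
\Psi(\lambda_{-\epsilon})\le\liminf_{p\to0}\P(0\text{ is eventually blue})\le\limsup_{p\to0}\P(0\text{ is eventually blue})\le\Psi(\lambda_\epsilon).
$$
Now let $\epsilon\to0$.
\end{proof}

\section{Extensions and open problems}\label{sec:open}

It was suggested in \cite[Section~5]{GS} that the existence of the limits might be approached through a scaling limit of the final configuration. For two-dimensional red, our proof produces such a limit on $\bR\times\bZ$, in the sense of finite-dimensional distributions.

\begin{theorem}\label{thm:fdd}
In the setting of Theorem~\ref{thm:2d}(1), color $(x,y)\in\bR\times\bZ$ blue if the event $E$ occurs for the shifted processes $\Pi-x$ and $(\Pi_{y+k}-x)_{k\in\bZ}$, and red otherwise. For any $(x_1,y_1),\dots,(x_n,y_n)\in\bR\times\bZ$, the final states of the sites $(\lfloor x_i/p\rfloor,y_i)$ converge jointly in law to the colors of the points $(x_i,y_i)$.
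\end{theorem}

\begin{proof}
Lemma~\ref{lem:walls} covers every fixed row and every window of length $O(L)$, and the safe path from a wall can be continued to any fixed row by a bounded number of steps. Hence the proofs of Lemmas~\ref{lem:red wins} and~\ref{lem:blue wins} apply to all $n$ sites in the same Skorokhod coupling. It remains to note that no site stays empty. As in \cite[Theorem~1.3(1)]{GS}, this holds because $e_1\in\cB\cap\cR$ and every site a.s.\ has a seed to its right.
\end{proof}

When $v>\tau'$, we have identified $\Phi$ as a Laplace transform but have not found a closed form. The endpoints of $J$ are determined by a percolation problem among the gaps of the processes $\Pi_y$.

\begin{open}
Determine the law of $|J|$ when $\cB=\{e_1\}$ and $\rho=v=1$.
\end{open}

Our arguments also leave out blue growth that is faster than red in one direction and slower, but not absent, in the other.

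\begin{open}
Does Theorem~\ref{thm:2d}(1) hold for $\cB=([-\tau',\tau]\cap\bZ)\times\{0\}$ when $0<\tau'<v<\tau$?
\end{open}

\begin{thebibliography}{BCM}

\bibitem[AGG]{AGG} R.~Arratia, L.~Goldstein, L.~Gordon, \emph{Two moments suffice for Poisson approximations: the Chen--Stein method}, Annals of Probability 17 (1989), 9--25.

\bibitem[Bla]{Bla} N.~D.~Blair-Stahn, \emph{A geometric perspective on first-passage competition}, arXiv:1212.6254.

\bibitem[BCM]{BCM} J.~Burridge, R.~Cowan, I.~Ma, \emph{Full and half Gilbert tessellations with rectangular cells}, Advances in Applied Probability 45 (2013), 1--19.

\bibitem[ET]{ET} E.~Ewers, T.~Turova, \emph{Rectangular Gilbert tessellation}, arXiv:2412.04212.

\bibitem[GG]{GG} J.~Gravner, D.~Griffeath, \emph{Multitype threshold growth: convergence to Poisson--Voronoi tessellations}, Annals of Applied Probability 7 (1997), 615--647.

\bibitem[GS]{GS} J.~Gravner, D.~Sivakoff, \emph{Competing deterministic growth models in two dimensions}, arXiv:2405.14723.

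\bibitem[HP]{HP} O.~H\"aggstr\"om, R.~Pemantle, \emph{First passage percolation and a model for competing spatial growth}, Journal of Applied Probability 35 (1998), 683--692.

\end{thebibliography}

\end{document}
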